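\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ldb}{\llbracket}
\newcommand{\rdb}{\rrbracket}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On the length sets of finitely generated domains: \\ a dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an integral domain which is finitely generated over $\zz$ or over a field either satisfies the Structure Theorem for Length Sets or has every finite nonempty subset of $\nn_{\ge 2}$ as a length set, and we give an algebraic criterion that decides between the two cases.
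\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian integral domain. Each non-zero non-unit $b \in R$ is a product of atoms, and the possible numbers of factors form a finite set $\mathsf L(b)$, the length set of $b$. Unless $b$ is an atom, this set lies in $\nn_{\ge 2}$. We write $\mathcal L(R)$ for the system of all length sets, and we call $R$ \emph{full} if $\mathcal L(R)$ contains every finite nonempty subset of $\nn_{\ge 2}$.
\smallskip

As Geroldinger and Gotti point out in \cite{GG}, the literature on length sets contains theorems of two opposite kinds. Under suitable finiteness hypotheses one has the Structure Theorem for Length Sets, which says that all length sets are periodic apart from end pieces of bounded size \cite[Chapter 4]{GHK}. At the other extreme, Kainrath \cite{Ka99a} proved that a Krull monoid is full if its class group is infinite and each class contains a prime divisor, and Frisch \cite{Fr} proved that the ring of integer-valued polynomials on $\zz$ is full. Both kinds of behavior occur among monoid algebras, and the non-Noetherian monoid algebras constructed in \cite{GG} realize even the infinite subsets of $\nn_{\ge 2}$. Specially constructed Dedekind domains show that there is much room between the two extremes \cite{GZ22}. We ask whether any of this room is occupied by the coordinate rings of algebraic and arithmetic geometry.
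\smallskip

This question is closely tied to the first of the three long-term problems formulated by Geroldinger and Zhong \cite[Problem A]{GZ20}, which asks for algebraic characterizations of arithmetical finiteness properties within a given class of domains. For finitely generated domains, Kainrath characterized the finiteness of the elasticity \cite{Ka05}. Sufficient conditions for other finiteness properties can be found in \cite{Ha04,GHK,Ka16}. In the opposite direction, Kainrath \cite{Ka99b} showed that every divisor class of a finitely generated domain over a field $k$ contains a prime divisor if $k$ is Hilbertian or the dimension is at least two, and he obtained partial results over one-dimensional base rings. Where this applies, an infinite class group forces the domain to be full. In general, however, there are classes without prime divisors, as happens already for complex curves of genus two. Hassler \cite{Ha02} therefore studied Krull monoids with infinite class group in which every class is a sum of boundedly many classes containing prime divisors. He proved that they have length sets with large gaps, and he applied this to finitely generated algebras over perfect fields.
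\smallskip

We show that for finitely generated domains there is nothing between the two extremes. No assumption is made on the ground field, the dimension, or the singularities. Here is the main result.

\begin{theorem} \label{main}
Let $R$ be an integral domain that is finitely generated as an algebra over $\zz$ or over a field. Let $\overline R$ be its integral closure, and let $\ff = (R : \overline R)$ be the conductor. Then the following statements are equivalent.
\begin{enumerate}
\item[(a)] Some finite nonempty subset of $\nn_{\ge 2}$ is not a length set of $R$.
\item[(b)] The set of distances of $R$ is finite.
\item[(c)] $R$ satisfies the Structure Theorem for Length Sets.
\item[(d)] The divisor class group $\mathcal C(\overline R)$ is finite and, in addition, $\overline R/R$ is finite or $\overline R = F + \ff$ for some subfield $F$ of $\overline R$.
\end{enumerate}
\end{theorem}

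The implications (d) $\Rightarrow$ (c) $\Rightarrow$ (b) $\Rightarrow$ (a) follow from known results. The content of the theorem is (a) $\Rightarrow$ (d): the absence of a single set forces all length sets to be structured. For instance, the coordinate ring of every non-normal affine variety over an algebraically closed field is full (Corollary~\ref{cor:fields}). The theorem also determines which finitely generated monoid algebras are full (Corollary~\ref{cor:monoid}).
\smallskip

Section~\ref{sec:background} fixes notation and lists the results we quote. In Section~\ref{sec:krull}, we prove that the monoids considered by Hassler are full (Theorem~\ref{thm:krull}). This extension of Kainrath's theorem is our main new tool. We reduce it to the original theorem by a Ramsey argument involving Hilbert cubes. Section~\ref{sec:classes} studies the size of a class group attached to $R$ and the distribution of prime divisors in it. Theorem~\ref{main} is proved in Section~\ref{sec:proof}.

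\section{Background} \label{sec:background}

\subsection{General Notation}

We write $\nn$ for the positive integers, $\nn_0 := \nn \cup \{0\}$, and $\ldb b,c \rdb := \{m \in \zz : b \le m \le c\}$. If $(x_s)_{s \in I}$ is a family in an additive abelian group and $J \subseteq I$ is finite, then $x_J := \sum_{s \in J} x_s$. All rings are commutative, and $R^\times$ is the unit group of a ring $R$.

\subsection{Factorizations}

Monoids are commutative and cancellative, and arithmetical notions for a domain refer to its monoid of non-zero elements. For an element $b$ of a monoid $H$, let $\mathsf L_H(b)$ be the set of all $\ell$ such that $b$ is a product of $\ell$ atoms, with $\mathsf L_H(b) = \{0\}$ for units. We set $\mathcal L(H) := \{\mathsf L_H(b) : b \in H\}$. If $S$ is a divisor-closed submonoid of $H$, then $\mathcal L(S) \subseteq \mathcal L(H)$. The \emph{set of distances} of $H$ consists of the differences between consecutive elements of length sets.

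We say that $H$ satisfies the \emph{Structure Theorem for Length Sets} if there is $M \in \nn$ such that every $L \in \mathcal L(H)$ has the form
\[
L = y + (L' \cup L^* \cup L'') \subseteq y + \mathcal D + d\zz,
\]
where $y \in \zz$, $d \in \ldb 1,M \rdb$, $\{0,d\} \subseteq \mathcal D \subseteq \ldb 0,d \rdb$, the set $L^*$ is finite and nonempty with $L^* = (\mathcal D + d\zz) \cap \ldb 0, \max L^* \rdb$, $L' \subseteq \ldb -M,-1 \rdb$, and $L'' \subseteq \max L^* + \ldb 1,M \rdb$. In this case all distances are at most $M$.

\subsection{Zero-Sum Sequences}

Let $G_0$ be a subset of an abelian group $G$. A \emph{sequence} over $G_0$ is an element $B = g_1 \cdots g_N$ of the free commutative monoid on $G_0$, and $\sigma(B) := g_1 + \dots + g_N$. The sequences with sum zero form a monoid, whose system of length sets is denoted by $\mathcal L(G_0)$. If $\sigma(B) = 0$, then $\ell \in \mathsf L(B)$ if and only if $\ldb 1,N \rdb$ can be partitioned into $\ell$ sets, each minimal among the nonempty sets $J$ with $g_J = 0$. Hence $\mathsf L(B)$ depends only on which sets of positions have sum zero.

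The same description shows the following. If a set $P$ is mapped onto $G_0$, then the monoid of finite formal sums of elements of $P$ whose image in $G$ is zero has the system $\mathcal L(G_0)$. In particular, $\mathcal L(H) = \mathcal L(G_0)$ when $H$ is a Krull monoid and $G_0$ is the set of classes containing prime divisors.

\subsection{Finitely Generated Domains}

By a \emph{finitely generated domain} we mean a domain $R$ that is finitely generated over a subring $k$, where $k = \zz$ or $k$ is a field. This covers all domains in Theorem~\ref{main}. The following facts are standard. The integral closure $A := \overline R$ is a finite $R$-module and a Krull domain, so $\ff = (R:A) \ne 0$. Every maximal ideal of $A$ has height $\dim A$. Every Artinian quotient of $A$ is a $k$-module of finite length.

For a height-one prime $\fp$ of $A$, let $\mathsf v_\fp$ be its valuation. If $x$ is a non-zero element of the quotient field or a non-zero fractional ideal, then $\dv x := \sum_\fp \mathsf v_\fp(x) \fp$. The group $\mathcal C(A)$ consists of all divisors modulo the divisors of elements.

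\subsection{Some Preliminary Results}

We first state the results taken from the literature.

\begin{prop} \label{quoted} \
\begin{enumerate}
\item If $V$ is an infinite abelian group, then $\mathcal L(V)$ contains every finite nonempty subset of $\nn_{\ge 2}$.
\item Let $R$ be a Noetherian domain with $\ff = (R : \overline R) \ne 0$. If $\overline R/\ff$ and $\mathcal C(\overline R)$ are finite, then $R$ satisfies the Structure Theorem for Length Sets.
\item Let $\Lambda = k[t_1, \dots, t_m]$ be a polynomial ring, where either $k = \zz$ and $m \ge 1$, or $k$ is a field and $m \ge 2$. If $\Phi \in \Lambda[Y]$ is irreducible and has positive degree in $Y$, then $\Phi(q)$ is irreducible in $\Lambda$ for some $q \in \Lambda$.
\item Let $A$ be an integrally closed domain, finitely generated over a field $k$, and let $k'$ be the algebraic closure of $k$ in $A$. Then $A^\times/k'^\times$ is finitely generated.
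\item Let $Y_1, \dots, Y_r$ be infinite sets, and let $m \in \nn$. Every map from $Y_1 \times \dots \times Y_r$ to a finite set is constant on some $Y_1' \times \dots \times Y_r'$ with $Y_i' \subseteq Y_i$ and $|Y_i'| = m$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), see \cite{Ka99a} or \cite[Theorem 7.4.1]{GHK}. For (2), see \cite[Theorems 2.11.9 and 4.6.6]{GHK}. Part~(3) is the Schinzel hypothesis for polynomials, proved by Bodin, D\`ebes, and Najib \cite[Theorem 1.1]{BDN}. Part~(4) is the unit theorem \cite{Sa}, and (5) is the product Ramsey theorem \cite[Section 5.1]{GRS}.
\end{proof}

Two elementary lemmas will be needed in Section~\ref{sec:classes}. The first is a variant of Euclid's argument for the infinitude of primes.

\begin{lemma} \label{lem:euclid}
Let $\Lambda$ be $\zz$ or a polynomial ring in $m \ge 1$ variables over $\zz$ or over a field. Let $\Omega$ be an algebraic closure of its quotient field $K_0$, and let $C \subseteq \Omega$ be a finitely generated $\Lambda$-algebra. If $\varphi \in \Omega(Y)$ is not a polynomial, then $\varphi(\lambda) \in \Omega \setminus C$ for infinitely many $\lambda \in \Lambda$.
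\end{lemma}

\begin{proof}
After replacing $Y$ by $Y+1$ if necessary, $\varphi$ has a pole $\beta \in \Omega^\times$. Write $\varphi = f/g$ with $g = (1 - Y/\beta) g_1$ and $uf + vg = 1$, where $f,g_1,u,v \in \Omega[Y]$. Enlarge $C$ so that it contains $1/\beta$ and the coefficients of $g_1,u,v$. If $\lambda \in \Lambda$, $g(\lambda) \ne 0$, and $\varphi(\lambda) \in C$, then
\[
(1 - \lambda/\beta)\, g_1(\lambda) \big( u(\lambda)\varphi(\lambda) + v(\lambda) \big) = 1,
\]
so $1 - \lambda/\beta \in C^\times$. It thus suffices to find infinitely many $\lambda$ with $1 - \lambda/\beta \notin C^\times$.

Choose $0 \ne d \in \Lambda$ such that all elements of $C$ are integral over $\Lambda[1/d]$. The norm from the quotient field of $C$ to $K_0$ maps $C^\times$ into $\Lambda[1/d]^\times$. It sends $1 - \lambda/\beta$ to $\Psi(\lambda)$, where $\Psi \in K_0[Y]$ is non-constant and $\Psi(0) = 1$. Choose $0 \ne d' \in \Lambda$ with $\Psi(d'Y) \in 1 + dY\Lambda[Y]$. If $\mu \in \Lambda$ has sufficiently large degree (or absolute value, when $\Lambda = \zz$), then $\Psi(d'\mu)$ is a non-unit of $\Lambda$. Being congruent to $1$ modulo $d$, it remains a non-unit in $\Lambda[1/d]$.
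\end{proof}

\begin{lemma} \label{lem:algebra}
Let $B \ne 0$ be a finite-dimensional algebra over a field. Let $B_0$ and $k'$ be subalgebras such that $k'$ is a field and $B_0$ contains no non-zero ideal of $B$. If $B = B_0 + k'$, then $B = k'$.
\end{lemma}

\begin{proof}
We take dimensions over the field $B_0 \cap k'$ and set $d := \dim k'$. The $B_0$-module $N := B/B_0$ has dimension $d-1$. It is faithful, because its annihilator is an ideal of $B$.

Let $\fm$ be a maximal ideal of $B_0$, and set $\kappa := B_0/\fm$ and $B' := B/\fm B$. Since $N$ is faithful, $N/\fm N \ne 0$. Thus $\kappa$ is a proper subfield of the ring $B'$, with $B'/\kappa \cong N/\fm N$ and $\dim \kappa \le \frac12 \dim B'$. We have $B' = \kappa + k'$, and both summands contain $1$, so $d > \frac12 \dim B'$. As $B'$ is a vector space over $k'$, this gives $B' = k'$. Hence
\[
\dim \kappa \text{ divides } d \qquad \text{and} \qquad \dim N/\fm N = d - \dim \kappa \ge d/2 .
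\]
Since $N$ maps onto $\bigoplus_\fm N/\fm N$ and $\dim N < d$, the ring $B_0$ has only one maximal ideal. All composition factors of $N$ are then isomorphic to $\kappa$, so $\dim \kappa$ also divides $d-1$. Therefore $\dim \kappa = 1$ and $\dim N/\fm N = \dim N$. It follows that $\fm N = 0$, whence $\fm = 0$ and $B = B' = k'$.
\end{proof}

\section{A Realization Result for Krull Monoids} \label{sec:krull}

Throughout this section, $G_0$ is a subset of an abelian group $G$. For $h \in \nn_0$, let $\Sigma_h = \Sigma_h(G_0)$ be the set of sums of at most $h$ elements of $G_0$, with repetitions allowed. In particular, $\Sigma_0 = \{0\}$.

We call $g \in G$ \emph{flexible} if, for every finite set $F \subseteq G$, there is a nonempty sequence $E$ over $G_0$ with $\sigma(E) = g$ such that no nonempty proper subsequence of $E$ has its sum in $F$. Every element of $G_0$ is flexible. The first lemma allows us to treat flexible elements as if they belonged to $G_0$.

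\begin{lemma} \label{lem:flexible}
If $B = g_1 \cdots g_N$ is a zero-sum sequence of flexible elements, then $\mathsf L(B) \in \mathcal L(G_0)$.
\end{lemma}

\begin{proof}
We choose nonempty sequences $E_1, \dots, E_N$ over $G_0$ one after another. Let $F_i$ consist of the negatives of the sums of all subsequences of $E_1 \cdots E_{i-1} g_{i+1} \cdots g_N$, including the empty one. Choose $E_i$ with sum $g_i$ such that no nonempty proper subsequence has its sum in $F_i$.

Suppose that $E_i'$ is a subsequence of $E_i$ for each $i$ and that $\sigma(E_1' \cdots E_N') = 0$. If some $E_i'$ were nonempty and proper, then the largest such $i$ would give $\sigma(E_i') \in F_i$. Thus the sets of positions of $E_1 \cdots E_N$ with sum zero are exactly the unions of whole blocks $E_i$, $i \in J$, with $g_J = 0$. Hence $\mathsf L(E_1 \cdots E_N) = \mathsf L(B)$.
\end{proof}

For $d \in \nn$, a \emph{$d$-cube} (or Hilbert cube) is a set $\{c + x_J : J \subseteq \ldb 1,d \rdb\}$ with exactly $2^d$ elements, where $c, x_1, \dots, x_d \in G$.

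\begin{lemma} \label{lem:cube}
If $Z_1, \dots, Z_d \subseteq G$ each have more than $3^d$ elements, then $Z_1 + \dots + Z_d$ contains a $d$-cube.
\end{lemma}

\begin{proof}
Fix $z_i \in Z_i$ and set $c := z_1 + \dots + z_d$. Successively choose $x_i \in Z_i - z_i$ that is not a combination of $x_1, \dots, x_{i-1}$ with coefficients in $\{-1,0,1\}$. Then the elements $c + x_J$ are distinct and lie in the sumset.
\end{proof}

The next proposition is the central step. It produces flexible elements when $h$ summands suffice to cover large cubes, but $h-1$ summands do not.

\begin{prop} \label{prop:flexible}
Let $h,l,d \in \nn$, and set
\[
X := \Sigma_h \cap (-\Sigma_l) \qquad \text{and} \qquad X' := \Sigma_{h-1} \cap (-\Sigma_{h+l}).
\]
Suppose that $X'$ contains no $d$-cube. Let $c,c' \in G$, and let $(x_s)_{s \in I}$ be an infinite family of distinct elements of $G$ such that $c + x_J \in X$ and $c' - x_J \in X$ for every finite $J \subseteq I$. If $g$ lies in the group generated by the $x_s$, then $n(c+c') + g$ is flexible for all sufficiently large $n \in \nn$.
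\end{prop}

\begin{proof}
Let $n \ge 2d$ be so large that
\[
g = \sum_{i=1}^n x_{J_i} - \sum_{j=1}^n x_{J_j'}
\]
for some subsets $J_i, J_j' \subseteq I$ with at most one element each. For $i,j \in \ldb 1,n \rdb$, choose pairwise disjoint infinite sets $I_{ij} \subseteq I$ that avoid all these subsets, and put $Y_{ij} := \{x_s : s \in I_{ij}\}$. For a matrix $y = (y_{ij}) \in \prod_{i,j} Y_{ij}$, define
\[
a_i(y) := c + x_{J_i} + \sum_{j=1}^n y_{ij} \qquad \text{and} \qquad b_j(y) := c' - x_{J_j'} - \sum_{i=1}^n y_{ij}.
\]
These $2n$ elements lie in $X$, and their sum is $n(c+c') + g$.

For each $x \in X$, fix a representation $x = p_1(x) + \dots + p_h(x)$ with all $p_\nu(x) \in G_0 \cup \{0\}$. For $N \subseteq \ldb 1,h \rdb$, write $p_N(x) := \sum_{\nu \in N} p_\nu(x)$. Let $E(y)$ be the sequence with the $2nh$ terms $p_\nu(a_i(y))$ and $p_\nu(b_j(y))$.

Let $F \subseteq G$ be finite. We may assume that $0 \in F$. It is enough to find $y$ such that no nonempty proper subsequence of $E(y)$ has its sum in $F$, because then all terms of $E(y)$ are non-zero and so belong to $G_0$. Assume that there is no such $y$. Then for each $y$ there are $f \in F$ and subsets $N_1, \dots, N_n, N_1', \dots, N_n'$ of $\ldb 1,h \rdb$, not all empty and not all equal to $\ldb 1,h \rdb$, such that
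\begin{equation} \label{eq:bad}
\sum_{i=1}^n p_{N_i}(a_i(y)) + \sum_{j=1}^n p_{N_j'}(b_j(y)) = f.
\end{equation}
By Proposition~\ref{quoted}(5), there are subsets $Y_{ij}' \subseteq Y_{ij}$ of size $9^d + 1$ such that \eqref{eq:bad} holds for all $y \in \prod_{i,j} Y_{ij}'$ with one and the same choice of $f$, $N_i$, and $N_j'$. We distinguish two cases.
\smallskip

\noindent \textsc{Case 1:} each of the $2n$ sets is empty or equal to $\ldb 1,h \rdb$. The sets are not all equal, so there are $i$ and $j$ such that exactly one of $N_i$ and $N_j'$ is empty. The entry $y_{ij}$ occurs only in $a_i(y)$ and $b_j(y)$. Changing this entry alone therefore changes the left side of \eqref{eq:bad}, a contradiction.
\smallskip

\noindent \textsc{Case 2:} one of the sets is nonempty and proper. Suppose that it is $N_i$. (For $N_j'$, interchange rows and columns and reverse the signs of the entries.) Fix all entries outside the $i$-th row, and set
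\[
\varphi(y) := p_{N_i}(a_i(y)) \qquad \text{and} \qquad \psi(y) := a_i(y) - \varphi(y).
\]
Both elements lie in $\Sigma_{h-1}$. Since $-\varphi(y) = \psi(y) - a_i(y)$, $-\psi(y) = \varphi(y) - a_i(y)$, and $-a_i(y) \in \Sigma_l$, both lie in $X'$.

In \eqref{eq:bad}, the terms belonging to the other rows are now constant, and the term belonging to column $j$ depends only on $y_{ij}$. Hence there are constants $\varphi_0, \psi_0 \in G$ and maps $\varphi_j, \psi_j \colon Y_{ij}' \to G$ with
\[
\varphi(y) = \varphi_0 + \sum_{j=1}^n \varphi_j(y_{ij}), \qquad \psi(y) = \psi_0 + \sum_{j=1}^n \psi_j(y_{ij}), \qquad \varphi_j(y_{ij}) + \psi_j(y_{ij}) = y_{ij}.
\]
The last equality shows that $(\varphi_j,\psi_j)$ is injective, so $\varphi_j$ or $\psi_j$ takes more than $3^d$ values. As $n \ge 2d$, this is true for at least $d$ of the $\varphi_j$ or for at least $d$ of the $\psi_j$. After fixing the remaining entries, we see that $X'$ contains a translate of a sum of $d$ sets with more than $3^d$ elements each. By Lemma~\ref{lem:cube}, $X'$ contains a $d$-cube, a contradiction.
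\end{proof}

We now come to the extension of Kainrath's theorem.

\begin{theorem} \label{thm:krull}
Suppose that $\Sigma_{h_0}(G_0)$ contains an infinite subgroup of $G$ for some $h_0 \in \nn$. Then $\mathcal L(G_0)$ contains every finite nonempty subset of $\nn_{\ge 2}$. In particular, a Krull monoid with infinite class group is full if every class is a sum of boundedly many classes containing prime divisors.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cube}, an infinite subgroup contains $d$-cubes for all $d$. So there is a least $h \in \nn_0$ such that, for some $l \in \nn$, the set $X := \Sigma_h \cap (-\Sigma_l)$ contains $d$-cubes for all $d$. Clearly $h \ge 1$. By minimality, there is $d \in \nn$ such that $X' := \Sigma_{h-1} \cap (-\Sigma_{h+l})$ contains no $d$-cube. The proof has three steps.
\smallskip

\noindent (i) \emph{Passing to an infinite cube.} For each $n \in \nn$, choose an $n$-cube in $X$, given by elements $c^{(n)}, x_1^{(n)}, \dots, x_n^{(n)}$. Let $G^*$ and $G_0^*$ be the ultrapowers of $G$ and $G_0$ with respect to a non-principal ultrafilter on $\nn$. By \L o\'s's theorem, $\Sigma_j(G_0^*)$ is the ultrapower of $\Sigma_j(G_0)$ for each $j$, and the ultrapower of $X'$ contains no $d$-cube. Moreover, $\mathcal L(G_0^*) \subseteq \mathcal L(G_0)$. Indeed, a sequence over $G_0^*$ has only finitely many sets of positions, so the same sets of positions have sum zero in almost all of its components.

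Let $c$, $c'$, and $x_s$, for real $s \in (0,1]$, be the elements of $G^*$ whose $n$-th components are
\[
c^{(n)}, \qquad c^{(n)} + x_1^{(n)} + \dots + x_n^{(n)}, \qquad \text{and} \qquad x^{(n)}_{\lceil sn \rceil},
\]
respectively. Finitely many distinct values of $s$ give distinct indices $\lceil sn \rceil$ for all large $n$. Hence the $x_s$ are distinct, and $c + x_J$ and $c' - x_J$ lie in the ultrapower of $X$ for every finite $J \subseteq (0,1]$. Replacing $(G,G_0)$ by $(G^*,G_0^*)$, we may assume that the hypotheses of Proposition~\ref{prop:flexible} hold and that the group $V$ generated by the $x_s$ is uncountable. Set $z := c + c'$.
\smallskip

\noindent (ii) \emph{Compensating for $z$.} Since $-z \in \Sigma_{2l}$, there are $n_0 \in \nn$ and a sequence $U$ over $G_0$ with $\sigma(U) = -n_0 z$. Choose such a pair, say with $U = u_1^{m_1} \cdots u_r^{m_r}$ and all $m_\nu \in \nn$, for which the number $r \ge 0$ of distinct terms is minimal. Then $u_1, \dots, u_r$ are linearly independent over $\zz$. Otherwise there is a relation $\sum_\nu e_\nu u_\nu = 0$ with some $e_\nu > 0$. Among the indices with $e_i > 0$, take one that minimizes $m_i/e_i$. In the equality
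\[
\sum_{\nu=1}^r (e_i m_\nu - m_i e_\nu) u_\nu = -e_i n_0 z,
\]
all coefficients on the left are non-negative and the $i$-th one vanishes, contrary to the choice of $r$.

Thus $W := \zz u_1 + \dots + \zz u_r$ is countable and torsion-free. There is an infinite subgroup $V' \subseteq V$ with $V' \cap W = \{0\}$. Indeed, if the torsion subgroup of $V$ is infinite, we take this subgroup. If it is finite, then each equation $mv = w$ with $m \in \nn$ and $w \in W$ has finitely many solutions $v \in V$. As $V$ is uncountable, some $v \in V$ solves none of these equations, and we take $V' := \zz v$.
\smallskip

\noindent (iii) \emph{Realizing a given set.} Let $L \subseteq \nn_{\ge 2}$ be finite and nonempty. By Proposition~\ref{quoted}(1), there is a zero-sum sequence $g_1 \cdots g_N$ over $V'$ with length set $L$. By Proposition~\ref{prop:flexible}, there is $m \in \nn$ such that $w + g_1, \dots, w + g_N$ are flexible, where $w := m n_0 z = -\sigma(U^m) \in W$. Consider the zero-sum sequence of flexible elements
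\[
B := (w + g_1) \cdots (w + g_N)\, U^{mN}.
\]
A set of positions of $B$ consists of a set $J \subseteq \ldb 1,N \rdb$ and of positions forming a subsequence $U'$ of $U^{mN}$. Its sum is $g_J + \sigma(U') - \sigma(U^{m|J|})$. Since $V' \cap W = \{0\}$ and the $u_\nu$ are independent, this vanishes if and only if $g_J = 0$ and $U' = U^{m|J|}$. Such a set of positions is therefore a minimal nonempty set with sum zero exactly when $J$ is one for $g_1 \cdots g_N$. It follows that $\mathsf L(B) = L$, and Lemma~\ref{lem:flexible} gives $L \in \mathcal L(G_0)$.
\end{proof}

\begin{example}
By the four-square theorem, Theorem~\ref{thm:krull} applies to $G_0 = \{\pm n^2 : n \in \nn\} \subseteq \zz$. The bound on the number of summands cannot be omitted: every integer is a sum of elements of $\{-1\} \cup \nn$, but every zero-sum sequence over this set has unique factorization.
\end{example}

\section{Divisor Classes of Finitely Generated Domains} \label{sec:classes}

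In this section, $R$ is a finitely generated domain over $k$ with quotient field $K \ne R$, integral closure $A$, and conductor $\ff$. We use the well-known Krull monoid of elements that are regular on $A/R$, together with its class group (compare \cite{Ha04,Ka05}).

Let $\mathcal Q$ be the finite set of primes of $A$ lying over associated primes of the $R$-module $A/R$. Since $\ff$ is the annihilator of this module, every member of $\mathcal Q$ contains $\ff$, and every minimal prime of $\ff$ in $R$ is associated. Set
\[
T := \{t \in A \setminus \{0\} : t \text{ lies in no member of } \mathcal Q\} \qquad \text{and} \qquad S := T \cap R.
\]
Thus $S$ consists of the non-zero elements of $R$ that are not zero-divisors on $A/R$. Let $P$ be the set of height-one primes of $A$ that are contained in no member of $\mathcal Q$. Define
\[
G_R := \zz^{(P)} / \{\dv(s/s') : s,s' \in S\}, \qquad G_P := \{[\fp] : \fp \in P\}, \qquad G_R' := \{[\dv t] : t \in T\},
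\]
where brackets denote classes in $G_R$.

\begin{lemma} \label{lem:basic} \
\begin{enumerate}
\item $\mathcal L(G_P) \subseteq \mathcal L(R)$.
\item For every $t \in T$ there is $u \in T$ with $tu \in S$. In particular, $G_R'$ is a subgroup of $G_R$.
\item If $t \in T$ and $0 \ne t' \in t + \ff$, then $t' \in T$ and $[\dv t'] = [\dv t]$.
\item A height-one prime of $A$ that meets $T$ does not contain $\ff$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The monoid $S$ is divisor-closed in $R \setminus \{0\}$. If $s,s' \in S$ and $a := s/s' \in A$, then $s'a \in R$, whence $a \in R$ and so $a \in S$. Therefore $\dv$ identifies $S/R^\times$ with the monoid of effective divisors in $\zz^{(P)}$ of class zero. This gives $\mathcal L(G_P) = \mathcal L(S) \subseteq \mathcal L(R)$.
\smallskip

(2) The ideal $tA \cap R$ is non-zero. By lying over, applied to $R/(tA \cap R) \subseteq A/tA$, it is contained in no associated prime of $A/R$. By prime avoidance it contains some $s \in S$, and $u := s/t$ lies in $T$.
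\smallskip

(3) We have $t' \in T$ because all members of $\mathcal Q$ contain $\ff$. With $u$ as in (2), $t'u \in tu + \ff \subseteq R$. Hence both $tu$ and $t'u$ lie in $S$.
\smallskip

(4) By (2), such a prime $\fp$ contains some $s \in S$. If $\ff \subseteq \fp$, then $\fp$ is a minimal prime of $\ff$, so $sa \in \ff$ for some $a \in A \setminus \ff$. Then $saA \subseteq R$, and hence $aA \subseteq R$, a contradiction.
\end{proof}

The next result shows that $G_R'$ is rarely finite. It is in the spirit of Brandis's theorem on multiplicative groups of field extensions \cite{Br}, and related finiteness conditions appear in \cite{Ka05}.

\begin{prop} \label{prop:finite}
If $G_R'$ is finite, then $A/\ff$ is finite or $A = F + \ff$ for some subfield $F$ of $A$.
\end{prop}

\begin{proof}
By hypothesis, there are $t_1, \dots, t_r \in T$ such that every $t \in T$ satisfies
\begin{equation} \label{eq:cosets}
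ts = u t_i s' \qquad \text{for some } i \in \ldb 1,r \rdb, \ u \in A^\times, \text{ and } s,s' \in S.
\end{equation}

\noindent (i) \emph{The ring $A/\ff$ is Artinian.} Otherwise, some minimal prime $\fq$ of $\ff$ in $R$ is not maximal. Let $\Omega$ be an algebraic closure of the quotient field of $D := R/\fq$. By Nakayama's lemma, $(A/R) \otimes_R \Omega \ne 0$, so the finite-dimensional $\Omega$-algebra $A \otimes_R \Omega$ has dimension at least two. It therefore has a quotient algebra of dimension two, which is $\Omega \times \Omega$ or $\Omega[\varepsilon]$ with $\varepsilon^2 = 0$. Write the induced map on $A$ as $(\tau, \tau + \delta)$ in the first case and as $\tau + \delta\varepsilon$ in the second. Then $\tau \colon A \to \Omega$ is a homomorphism of $R$-algebras, and $\delta \colon A \to \Omega$ is a non-zero $R$-linear map that vanishes on $R$.

The kernel of any $R$-algebra homomorphism $A \to \Omega$ belongs to $\mathcal Q$, so it does not meet $T$. Hence
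\[
\chi := 1 + \delta/\tau \quad \text{(in the first case)}, \qquad \chi := \delta/\tau \quad \text{(in the second case)}
\]
is a homomorphism from $T$ to $\Omega^\times$ or to $(\Omega,+)$, respectively, and it is trivial on $S$. Let $C \subseteq \Omega$ be the $D$-algebra generated by $\tau(A)$, $\delta(A)$, and $\chi(t_1), \dots, \chi(t_r)$. It is finitely generated because $A$ is a finite $R$-module. For $u \in A^\times$, we have $\delta(u)/\tau(u) = \delta(u)\tau(u^{-1}) \in C$. Thus \eqref{eq:cosets} gives $\chi(T) \subseteq C$, and so $\delta(t)/\tau(t) \in C$ for all $t \in T$.

Choose $b \in A$ with $\delta(b) \ne 0$. After adding $1$ if necessary, also $\tau(b) \ne 0$. By the minimality of $\fq$, some element of $R \setminus \fq$ lies in all other associated primes of $A/R$. Multiplying $b$ by it, we may assume that $b$ lies in every member of $\mathcal Q$ that does not lie over $\fq$. A prime of $A$ lying over $\fq$ contains $1 + \lambda b$, with $\lambda \in R$, for at most one residue class $\overline\lambda \in D$. Hence, for all but finitely many $\overline\lambda \in D$, we have $1 + \lambda b \in T$ and therefore
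\[
\frac{\overline\lambda\, \delta(b)}{1 + \overline\lambda\, \tau(b)} \in C.
\]
Let $\Lambda \subseteq D$ be generated, over the image of $k$, by a transcendence basis. Since $D$ is not a field, neither is $\Lambda$. We have reached a contradiction to Lemma~\ref{lem:euclid}.
\smallskip

\noindent (ii) Suppose now that $B := A/\ff$ is infinite. By (i), $k$ is an infinite field, $B$ is finite-dimensional over $k$, and $T$ is the preimage of $B^\times$. Set $B_0 := R/\ff$, and let $k'$ be the algebraic closure of $k$ in $A$, which we also view as a subfield of $B$. By the definition of $\ff$, the ring $B_0$ contains no non-zero ideal of $B$. If $B = B_0 + k'$, then Lemma~\ref{lem:algebra} gives $A = k' + \ff$, as desired. Assume that $B \ne B_0 + k'$.

Let $\overline k$ be an algebraic closure of $k$. Then $\mathbf G := (B \otimes_k \overline k)^\times$ is a connected commutative linear algebraic group of dimension $\dim_k B$. The multiplication map
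\[
(B_0 \otimes_k \overline k)^\times \times (k' \otimes_k \overline k)^\times \longrightarrow \mathbf G
\]
has a kernel of dimension $\dim_k (B_0 \cap k')$. Its image $\mathbf H$ is thus a closed subgroup of dimension $\dim_k(B_0 + k') < \dim \mathbf G$. So $\mathbf G/\mathbf H$ is a connected commutative linear algebraic group of positive dimension, and it has a quotient isomorphic to $\mathbb G_m$ or $\mathbb G_a$ (see \cite[Sections 6 and 10]{Bo}). We obtain a non-trivial homomorphism $\chi$ of algebraic groups from $\mathbf G$ to $\overline k{}^\times$ or to $(\overline k,+)$ that is trivial on $B_0^\times$ and on $k'^\times$. The image of $S$ in $B$ lies in $B_0^\times$. By \eqref{eq:cosets} and Proposition~\ref{quoted}(4), the group $\Gamma := \chi(B^\times)$ is finitely generated.

Since $k$ is infinite, $B^\times$ is Zariski dense in $\mathbf G$, and so $\chi(b) \ne \chi(1)$ for some $b \in B^\times$. Then $\varphi(Y) := \chi(1 + Y(b-1))$ is a non-constant rational function with $\varphi(\lambda) \in \Gamma$ for all but finitely many $\lambda \in k$. After replacing $Y$ by $1/Y$ if necessary, $\varphi$ is not a polynomial. The finitely generated group $\Gamma$ is infinite, so $k$ is not algebraic over a finite field. Hence $k$ contains a ring $\Lambda$ as in Lemma~\ref{lem:euclid} over which the coefficients of $\varphi$ and the generators of $\Gamma$ are algebraic: adjoin sufficiently many elements of a transcendence basis of $k$ to the prime ring. Lemma~\ref{lem:euclid}, applied to $C := \Lambda[\Gamma]$, gives a contradiction.
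\end{proof}

We turn to the distribution of prime divisors, beginning with curves.

\begin{prop} \label{prop:curves}
If $k$ is a field and $\dim R = 1$, then $G_R = \Sigma_h(G_P)$ for some $h \in \nn$.
\end{prop}

\begin{proof}
Here $\mathcal Q$ is the support of $\dv \ff$, and $P$ consists of the other maximal ideals of $A$. We regard maximal ideals of $A$ as places of the function field $K$, and we fix a place $\infty$ that is not of this form. Let $\gamma$ be the genus of $K$ over its field of constants, over which degrees and dimensions are taken.

Let $E \in \zz^{(P)}$. Choose $m \in \zz$ such that $E' := E + m\infty$ satisfies
\[
2\gamma \le \deg(E' - \dv \ff) < 2\gamma + \deg \infty.
\]
The Riemann--Roch space $H^0(E')$ is contained in $T^{-1}A = S^{-1}A$. Reduction modulo $\ff$ maps it to $S^{-1}A/S^{-1}\ff \cong A/\ff$ with kernel $H^0(E' - \dv \ff)$. By the Riemann--Roch theorem, this kernel is non-zero and has codimension $\deg \dv \ff = \dim A/\ff$. So the map is onto, and some non-zero $x \in H^0(E')$ reduces to $1$.

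Write $x = (s+f)/s$ with $s \in S$ and $f \in \ff$. Then $s + f \in S$ by Lemma~\ref{lem:basic}(3). Thus $E + \dv x$ lies in $\zz^{(P)}$ and has the same class as $E$. It is the part supported on $A$ of an effective divisor of $K$ of degree $\deg E'$. Hence it is a sum of at most $h := 2\gamma + \deg \infty + \deg \dv \ff$ primes from $P$.
\end{proof}

In higher dimension we use a Bertini-type statement, related to the main result of \cite{Ka99b}. We need it also for $k = \zz$, and with control of residues.

\begin{prop} \label{prop:bertini}
Suppose that $\dim R \ge 2$. Then there is $n \in \nn$ with the following property. For all non-zero $x,y \in A$, there are $a \in A$, a height-one prime $\fp$ of $A$, and $e \in \ldb 0,n \rdb$ such that $x + ay \ne 0$ and
\[
\dv(x + ay) = \min\{\dv x, \dv y\} + e\fp,
\]
where the minimum is taken coefficientwise.
\end{prop}

\begin{proof}
By Noether normalization, there are a polynomial ring $\Lambda = k[t_1, \dots, t_m] \subseteq A$ and $N \in \nn$ such that $A[1/N]$ is finite over $\Lambda[1/N]$. If $k$ is a field, then $N = 1$ and $m \ge 2$. If $k = \zz$, then $m \ge 1$. Let $K_0$ be the quotient field of $\Lambda$, and set $n := [K:K_0]$. All elements of $x/y + A$ have the same divisor of poles on $A$, namely $\dv y - \min\{\dv x, \dv y\}$. It therefore suffices to find a non-zero element of $x/y + A$ whose divisor of zeros has the form $e\fp$ with $e \le n$.

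Among the finitely many height-one primes $\fq$ containing $N$, consider those with $\mathsf v_\fq(x/y) \le 0$. By prime avoidance, some $a_0 \in A$ lies in these and in none of the others. Then no element of $x/y + a_0 + NA$ has a zero at a height-one prime containing $N$.

Choose $\theta \in A$ that generates the separable closure of $K_0$ in $K$. The $K_0$-embeddings of $K$ into an algebraic closure take distinct values on $\theta$. As $\Lambda$ is infinite, they also take distinct values on $\varphi := x/y + a_0 + N\lambda\theta$ for a suitable $\lambda \in \Lambda$. Thus $K$ is purely inseparable over $K_0(\varphi)$.

Let $\Phi \in \Lambda[Y]$ be the minimal polynomial of $\varphi/N$ over $K_0$, scaled so as to be primitive. By Proposition~\ref{quoted}(3), there is $q \in \Lambda$ such that $\pi := \Phi(q)$ is a prime element of $\Lambda$. Set $\psi := \varphi/N - q$, which is non-zero because $\pi \ne 0$. By Gauss's lemma, $\Lambda[\psi] \cong \Lambda[Y]/(\Phi(Y+q))$, and so
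\begin{equation} \label{eq:prime}
\Lambda[\psi]/(\psi) \cong \Lambda/(\pi).
\end{equation}
Hence $O := \Lambda[\psi]_{(\psi)}$ is a discrete valuation ring of $K_0(\varphi)$ with uniformizer $\psi$.

We claim that $N\psi = \varphi - Nq$ is the required element. Let $\fp$ be a height-one prime of $A$ at which it vanishes. Then $N \notin \fp$, so $\mathsf v_\fp(\psi) = \mathsf v_\fp(N\psi) > 0$. Thus $A_\fp$ contains $\Lambda[\psi]$, and its maximal ideal contains $\psi$ and $\pi$. By going down over $\Lambda[1/N]$, the prime $\fp \cap \Lambda$ has height one, so it equals $(\pi)$. In view of \eqref{eq:prime}, the ring $A_\fp$ dominates $O$. Since $K/K_0(\varphi)$ is purely inseparable, only one valuation ring of $K$ does so. Hence there is at most one such $\fp$. Finally, $\mathsf v_\fp(\psi)$ is the ramification index of $A_\fp$ over $O$, which is at most $n$.
\end{proof}

\section{Proof of Theorem \ref{main}} \label{sec:proof}

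We keep the notation of Section~\ref{sec:classes}. In dimension at least two, the natural map $G_R \to \mathcal C(A)$ need not be onto. To reach all of $\mathcal C(A)$, we use primes contained in the conductor.

\begin{prop} \label{prop:deep}
Suppose that $\dim R \ge 2$, that $A/\ff$ is Artinian (possibly zero), and that $\mathcal C(A)$ is infinite. Then $R$ is full.
\end{prop}

\begin{proof}
Let $n$ be as in Proposition~\ref{prop:bertini}. By a standard argument going back to Rees, there is $j \in \nn$ such that
\begin{equation} \label{eq:rees}
z \in A \text{ and } z^n \in \ff^{nj} \quad \text{imply} \quad z \in \ff.
\end{equation}
Indeed, the integral closure of the finitely generated domain $A[\ff Y] \subseteq A[Y]$ is a Noetherian $A[\ff Y]$-module. So the submodule generated by all monomials $zY^i \in A[Y]$ that are integral over $A[\ff Y]$ is generated by finitely many of them. Let $j$ exceed their degrees. If $z^n \in \ff^{nj}$, then $zY^j$ is integral, and comparing coefficients of $Y^j$ gives $z \in \ff$.

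Let $P'$ be the set of height-one primes of $A$ contained in $\ff$, and let $G_0 \subseteq \mathcal C(A)$ be the set of their classes. We show that $\mathcal C(A) = \Sigma_n(G_0)$. Let $0 \ne g \in \mathcal C(A)$, let $I \subseteq A$ be a divisorial ideal in the class $-g$, and choose $0 \ne x \in \ff^{nj} I$. By the approximation theorem for Krull domains, there is $0 \ne y_0 \in I$ with $\mathsf v_\fq(y_0) = \mathsf v_\fq(I)$ for all height-one primes $\fq$ containing $x$. These primes are not maximal, so they do not contain $\ff$, and some $0 \ne f \in \ff$ avoids them all. Then $y := f^{nj} y_0$ lies in $\ff^{nj} I$, and $\min\{\dv x, \dv y\} = \dv I$.

Proposition~\ref{prop:bertini} yields $a \in A$ with $\dv(x + ay) = \dv I + e\fp$ and $e \le n$. Thus $g$ is $e$ times the class of $\fp$. The divisorial ideal with divisor $e\fp$ is $(x+ay)I^{-1} \subseteq \ff^{nj}$, and it contains $z^n$ for every $z \in \fp$. By \eqref{eq:rees}, $\fp \in P'$, and so $g \in \Sigma_n(G_0)$.

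Now let $L \subseteq \nn_{\ge 2}$ be finite and nonempty. By Theorem~\ref{thm:krull}, there is $b \in A$ with $\mathsf L_A(b) = L$ whose divisor is supported on $P'$. Every non-unit divisor of $b$ in $A$ lies in a member of $P'$, and hence in $\ff \subseteq R$. Since $A^\times \cap R = R^\times$, each of these divisors has the same decompositions into non-units in $R$ as in $A$. Therefore $\mathsf L_R(b) = L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All four statements hold if $R$ is a field, so we assume that it is not. The implications (c) $\Rightarrow$ (b) $\Rightarrow$ (a) are immediate.
\smallskip

(a) $\Rightarrow$ (d). Suppose that $R$ is not full. By Theorem~\ref{thm:krull} and Lemma~\ref{lem:basic}(1), every subgroup of $G_R$ that is contained in some $\Sigma_h(G_P)$ is finite.

If $\dim R = 1$ and $k = \zz$, then $A$ is a localization of the ring of integers of a number field. So $\mathcal C(A)$ and $A/\ff$ are finite, and (d) holds.

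If $\dim R = 1$ and $k$ is a field, then $G_R$ is finite by Proposition~\ref{prop:curves}. Every ideal class of the Dedekind domain $A$ contains an ideal coprime to $\ff$, so $G_R$ maps onto $\mathcal C(A)$. Thus $\mathcal C(A)$ and $G_R'$ are finite, and (d) follows from Proposition~\ref{prop:finite}.

Let $\dim R \ge 2$, and let $t \in T$. By Lemma~\ref{lem:basic}(4), there is $0 \ne y \in \ff$ with $\min\{\dv t, \dv y\} = 0$. Proposition~\ref{prop:bertini} gives a non-zero $t' \in t + \ff$ with $\dv t' = e\fp$ and $e \le n$. By Lemma~\ref{lem:basic}(3), $t' \in T$ and $[\dv t] = [\dv t'] \in \Sigma_n(G_P)$. Hence $G_R' \subseteq \Sigma_n(G_P)$, and so $G_R'$ is finite. Proposition~\ref{prop:finite} now gives the second condition in (d) and shows that $A/\ff$ is Artinian. By Proposition~\ref{prop:deep}, $\mathcal C(A)$ is finite.
\smallskip

(d) $\Rightarrow$ (c). If $A/R$ is finite, then so is $R/\ff$, which acts faithfully on it. Hence $A/\ff$ is finite, and Proposition~\ref{quoted}(2) applies.

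Otherwise, $A = F + \ff$ and $\ff$ is a maximal ideal of $A$. It is known that $\mathcal L(R) = \mathcal L(A)$ in this situation \cite[Proposition 3.7.5]{GHK}, and we recall why. Each element of $A \setminus \ff$ has an $F^\times$-multiple in $1 + \ff$, so each element of $A$ has an associate in $R$. Let $0 \ne b \in R$ and $b = b_1 \cdots b_\ell$ in $A$, numbered so that $b_1 \in \ff$ if $b \in \ff$. Rescale $b_2, \dots, b_\ell$ by elements of $F^\times$ so that they lie in $\ff \cup (1 + \ff)$, and compensate in $b_1$. Then $b_1 \equiv b$ modulo $\ff$, so all factors lie in $R$. As $A^\times \cap R = R^\times$, an element of $R$ is thus an atom of $R$ if and only if it is an atom of $A$, and $\mathsf L_R(b) = \mathsf L_A(b)$. It remains to apply Proposition~\ref{quoted}(2) to $A$.
\end{proof}

Over infinite fields, the theorem gives a description of the whole system of length sets.

\begin{cor} \label{cor:fields}
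Let $R$ be a finitely generated domain over an infinite field $k$.
\begin{enumerate}
\item Either $R$ is full, or $\mathcal C(\overline R)$ is finite and $\mathcal L(R) = \mathcal L(\overline R)$.
\item If $\dim R \ge 2$, then $\mathcal L(R) = \mathcal L(G)$ for some abelian group $G$.
\item If $k$ is algebraically closed, then $R$ is full unless it is integrally closed with finite class group.
\end{enumerate}
\end{cor}

\begin{proof}
A finite vector space over $k$ is zero, so (1) follows from Theorem~\ref{main} and the last part of its proof. In (2), take $G = \zz$ if $R$ is full. Otherwise take $G = \mathcal C(\overline R)$, in which every class contains a prime divisor by \cite{Ka99b}. For (3), note that if $\overline R/\ff$ is a field, then it equals $k$, which gives $\overline R = k + \ff \subseteq R$.
\end{proof}

For a torsion-free monoid $M$, let $\widetilde M$ be its root closure in its quotient group. If $M$ is finitely generated, then $\widetilde M$ is a Krull monoid.

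\begin{cor} \label{cor:monoid}
Let $D$ be a finitely generated domain (for instance, any field), and let $M$ be a nontrivial finitely generated torsion-free monoid. Then the monoid algebra $D[M]$ is full, except in the following two cases, in which it satisfies the Structure Theorem for Length Sets:
\begin{enumerate}
\item $D = \overline D$, $M = \widetilde M$, and both have finite class group;
\item $D$ is a finite field, $\widetilde M \setminus M$ is finite, and $\widetilde M$ has finite class group.
\end{enumerate}
\end{cor}

\begin{proof}
For $R := D[M]$, we have $A = \overline D[\widetilde M]$ and $\mathcal C(A) \cong \mathcal C(\overline D) \oplus \mathcal C(\widetilde M)$ by \cite[Sections 12 and 16]{Gi}. So each of (1) and (2) implies condition (d).

Conversely, assume (d). Then the class groups are finite, and
\[
A/R \cong (\overline D/D)^{(M)} \oplus \overline D{}^{(\widetilde M \setminus M)}
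\]
is a $k$-module of finite length. Since $M$ is infinite, $D = \overline D$. If $M = \widetilde M$, then (1) holds. Otherwise, $\widetilde M \setminus M$ is finite and $D$ is a field. The units of $A$ are monomials, so every subfield $F$ of $A$ lies in $D$, and $F + \ff \subseteq R \ne A$. Hence $A/R$ is finite, and so is $D$.
\end{proof}

We end with two remarks on the scope of Theorem~\ref{main}.

\begin{remark}
(1) The rings $\zz[\sqrt{-3}][X]$, $\mathbb F_2[X,XY,Y^2]$, and $\mathbb C[X,Y]/(Y^2 - X^5 - 1)$ are full. The last one is a Dedekind domain whose class group is the group of points of an abelian surface, while the classes containing prime ideals lie on a curve. The rings $\zz[2X,X^2,X^3]$ and $\mathbb R + X\mathbb C[X]$ illustrate the two alternatives in condition (d).
\smallskip

(2) Finite generation cannot be weakened to the Noetherian property. Consider the family consisting of $\{0\}$, $\{1\}$, and all finite nonempty subsets of $\nn_{\ge 2}$ whose elements have the same parity. It is closed under set addition, so it is the system of length sets of a Dedekind domain by \cite[Corollary 1.2]{GZ22}. This domain satisfies (a) but not (b).
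\end{remark}

\end{document}
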